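# A Plancherel proof of integration by parts for nonsymmetric fractional-order operators on a halfspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a strongly elliptic operator with $x$-independent homogeneous symbol of order $2a$, $0<a<1$, and with a real kernel that need not be even. We give a short proof of the formula
$$
\int_{\mathbb R^n_+}\big(Lu\,\partial_n\bar v+\partial_nu\,\overline{L^*v}\big)\,dx=\Gamma(\mu+1)\Gamma(\mu^*+1)\,s_0\int_{\mathbb R^{n-1}}\gamma_0(u/x_n^{\mu})\,\gamma_0(\bar v/x_n^{\mu^*})\,dx'
$$
of Dipierro, Ros-Oton, Serra and Valdinoci and of Grubb, for the whole range of the exponents $\mu$ and $\mu^*=2a-\mu$. We add to each of $Lu$ and $L^*v$ one explicit distribution that vanishes on the halfspace. Plancherel's formula then applies, the symbol cancels, and the integral of a rational function is left. No Wiener–Hopf decomposition or symbolic calculus is used.

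The same computation gives the halfways Green's formula. It also gives the full Green's formula, under a condition on the first derivatives of the symbol that cannot be omitted.

## 1. Preface

A nonlocal operator can have an integration-by-parts formula with a local boundary term. This was discovered for $(-\Delta)^a$ by Ros-Oton and Serra [RS14], and it was extended to operators with even kernels or symbols in [RSV17] and [G16]. For a nonsymmetric operator $L$, the functions suited to $L$ and to $L^*$ behave at the boundary like different powers, $x_n^\mu$ and $x_n^{\mu^*}$. The halfspace formula in this case has been approached in three ways.

Dipierro, Ros-Oton, Serra and Valdinoci [DRSV22, Prop. 1.4] proved it for generators of stable processes, where $0<\mu,\mu^*<1$. They use a square root of $L$ and real calculations with special functions.

Grubb [G21, Th. 4.3] stated it without that restriction, with a proof by order-reducing operators and the Boutet de Monvel calculus. This is the theorem we reprove. She later pointed out that the argument needs the full $\mu$-transmission condition, which $L$ may fail to satisfy.

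The gap was closed in [G22, Th. 2.6], the closest predecessor of this note. There the symbol is modified as in Eskin [E81], reduced to order zero, and split by Cauchy integrals into parts holomorphic in the two halfplanes. The formula is proved for the modified operator, starting from an identity for the order-reducing operators, and is then transferred to the original one.

Our proof does not split the symbol. On the Fourier side, the two terms of the formula have opposite integrands, but these decay only like $1/|\xi_n|$. The divergence comes from a singularity of $Lu$, and one of $L^*v$, on the *exterior* side of the boundary. Both are explicit, and removing them changes nothing on $\mathbb R^n_+$. Once they are removed the integrals converge, and only the removed terms survive in the sum.

Some ingredients are borrowed. Splitting a Poisson-type term off $u$ is the device of [G15, Sect. 5] and [G18, Sect. 3]. The latter also uses that $(1-\Delta)^a$ maps such a term to a distribution supported in the opposite halfspace. An estimate like (3.5) is the starting point of the decomposition in [E81] and [G22]. Our contribution is the explicit extension in Lemma 3.2 and the cancellation it produces.

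**Outline.** Section 2 fixes the hypotheses and notation. Section 3 contains two lemmas, from which the main theorem follows in Section 4. These three sections use only basic facts about the Fourier transform and Sobolev spaces. The rest is supplementary: Sections 5 and 6 treat the two Green's formulas, and Section 7 shows that the transmission spaces of [G15] are covered.

## 2. Introduction

Write $x=(x',x_n)$, $\mathbb R^n_\pm=\{\pm x_n>0\}$ and $\hat u(\xi)=\mathcal Fu=\int e^{-ix\cdot\xi}u\,dx$. Restriction to $\mathbb R^n_+$, extension by zero and the boundary value from $\mathbb R^n_+$ are denoted $r^+$, $e^+$ and $\gamma_0$. The scalar product in $L_2(\mathbb R^{n-1})$ is $(\cdot,\cdot)$.

We consider $Pu=\mathcal F^{-1}(p\hat u)$ and $P^*u=\mathcal F^{-1}(\bar p\hat u)$. The symbol $p$ is $C^1$ for $\xi\ne0$, is positively homogeneous of degree $2a>0$, and satisfies
$$
p(0,\pm1)=s_0e^{\pm i\pi\delta}\quad\text{for some } s_0\in\mathbb C,\ \delta\in\mathbb R.\qquad\text{We set }\mu=a+\delta,\quad \mu^*=a-\delta. \tag{2.1}
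$$
This is the principal $\mu$-transmission condition of [G22]. Passing from $P$ to $P^*$ replaces $s_0$ by $\bar s_0$ and interchanges $\mu$ and $\mu^*$.

The operators $L$ of [G21] have $0<a<1$ and symbol $\mathcal L=\mathcal A+i\mathcal B$, smooth for $\xi\neq 0$, with $\mathcal A$ even and positive and $\mathcal B$ odd and real. Since $\mathcal L(0,-1)=\overline{\mathcal L(0,1)}$, they satisfy (2.1) with
$$
s_0=|\mathcal L(0,1)|,\qquad \delta=\frac1\pi\operatorname{Arctan}\frac{\mathcal B(0,1)}{\mathcal A(0,1)},\qquad\text{so that }-\tfrac12<\mu,\mu^*<\tfrac32. \tag{2.2}
$$

Let $H^t=H^t(\mathbb R^n)$ and $\overline H^t=r^+H^t$, and let $\dot H^t$ consist of the elements of $H^t$ supported in $\overline{\mathbb R}^n_+$. For $F\in H^t$ and $w\in H^{-t}$, put $\langle F,w\rangle=(2\pi)^{-n}\int\hat F\,\overline{\hat w}\,d\xi$. Since $C_0^\infty(\mathbb R^n_+)$ is dense in $\dot H^{-t}$,
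$$
\langle F,w\rangle=0\quad\text{if }F\in H^t,\ r^+F=0,\ w\in\dot H^{-t}. \tag{2.3}
$$
The usual duality between $f\in\overline H^t$ and $w\in\dot H^{-t}$ is therefore
$$
\langle f,w\rangle_+=\langle F,w\rangle\quad\text{for any }F\in H^t\text{ with }r^+F=f. \tag{2.4}
$$
Its value is the same for all admissible $t$. We write $\langle w,f\rangle_+$ for its conjugate.

Finally, set $\sigma=\langle\xi'\rangle=(1+|\xi'|^2)^{1/2}$ and $\chi_\pm=\sigma\pm i\xi_n$. Then $|\chi_\pm|=\langle\xi\rangle$ and $\overline{\chi_+^t}=\chi_-^t$ for real $t$, with principal powers. For $\varphi\in L_2(\mathbb R^{n-1})$ define
$$
K_\pm^t\varphi=\mathcal F^{-1}\big(\chi_\pm^{-t-1}\hat\varphi(\xi')\big).
$$
When $t>-1$, Euler's integral for the Gamma function gives
$$
K_\pm^t\varphi=1_{\{\pm x_n>0\}}\,\frac{|x_n|^t}{\Gamma(t+1)}\,\mathcal F^{-1}_{\xi'\to x'}\big(e^{-\sigma|x_n|}\hat\varphi\big). \tag{2.5}
$$
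Lower values of $t$ are reached by applying $\langle D'\rangle\pm\partial_n$. Moreover, $\int\langle\xi\rangle^{2s-2t-2}d\xi_n$ is bounded in $\xi'$ when $s<t+\frac12$, and is infinite otherwise. Hence for all real $t$,
$$
\operatorname{supp}K^t_\pm\varphi\subset\overline{\mathbb R}^n_\pm,\qquad K_\pm^t\varphi\in H^s\ \text{ for }s<t+\tfrac12, \tag{2.6}
$$
and $K_\pm^t\varphi\notin H^{t+1/2}$ unless $\varphi=0$.

## 3. Regularity at the boundary

For $\mu\in\mathbb R$, let $X^\mu$ be the space of distributions of the form
$$
u=K_+^\mu\varphi+u_0,\qquad \varphi\in H^\varepsilon(\mathbb R^{n-1}),\quad u_0\in\dot H^{\mu+\frac12+\varepsilon},\quad\text{for some }0<\varepsilon<1. \tag{3.1}
$$
By the end of Section 2, $u$ determines $\varphi$, which we denote $\gamma_0^\mu u$. Also $X^\mu\subset\dot H^s$ for every $s<\mu+\frac12$. The first lemma shows that $X^\mu$ contains the smooth functions of interest. Here $\mathcal S(\overline{\mathbb R}^n_+)=r^+\mathcal S(\mathbb R^n)$.

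**Lemma 3.1.** *Let $\mu>-1$ and $u=e^+x_n^\mu\eta$ with $\eta\in\mathcal S(\overline{\mathbb R}^n_+)$. Then (3.1) holds with $\varphi=\Gamma(\mu+1)\gamma_0\eta$, and*
$$
|\hat u_0(\xi)|\le C_N\,\sigma^{-N}\langle\xi\rangle^{-\mu-2}\quad\text{for all }N. \tag{3.2}
$$

*Proof.* By (2.5), $K_+^\mu\varphi$ has the same form as $u$, with the same boundary value $\gamma_0\eta$. So $u_0=e^+x_n^{\mu+1}\zeta$ with $\zeta\in\mathcal S(\overline{\mathbb R}^n_+)$. We use the classical estimate
$$
\Big|\int_0^\infty e^{-i\tau y}y^\nu f(y)\,dy\Big|\le C_\nu(f)\,\langle\tau\rangle^{-\nu-1},\qquad \nu>-1,\ f\in\mathcal S(\overline{\mathbb R}_+), \tag{3.3}
$$
where $C_\nu$ is a continuous seminorm. To verify it for $|\tau|\ge1$, integrate by parts until $-1<\nu\le0$. The integral over $y<1/|\tau|$ is then $O(|\tau|^{-\nu-1})$, and so is the rest after one more integration by parts.

Apply (3.3) with $\nu=\mu+1$ to $f=\mathcal F_{x'\to\xi'}\zeta$, whose seminorms decrease rapidly in $\xi'$. Since $\langle\xi\rangle\le\sigma\langle\xi_n\rangle$, this gives (3.2). In turn, (3.2) gives $u_0\in H^{\mu+\frac12+\varepsilon}$ for every $\varepsilon<1$. ∎

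The second lemma identifies the exterior singularity of $Pu$.

**Lemma 3.2.** *Assume (2.1), and let $u$ be as in (3.1). Then*
$$
F=Pu+s_0K_-^{-\mu^*}\varphi\quad\text{belongs to }H^{\frac12-\mu^*+\varepsilon},\quad\text{and}\quad r^+F=r^+Pu. \tag{3.4}
$$

*Proof.* The last assertion follows from (2.6). For the first, we note that
$$
|p-s_0\chi_+^\mu\chi_-^{\mu^*}|\le C\sigma\langle\xi\rangle^{2a-1}. \tag{3.5}
$$
This is clear for $|\xi_n|\le\sigma$, where both terms are $O(\sigma^{2a})$. For $\pm\xi_n>\sigma$, put $h=1/|\xi_n|$. The difference then equals
$$
|\xi_n|^{2a}\big[p(h\xi',\pm1)-s_0(h\sigma\pm i)^\mu(h\sigma\mp i)^{\mu^*}\big].
$$
The bracket vanishes at $h=0$ by (2.1), so it is $O(h\sigma)$ by the mean value theorem.

Now $\hat F=p\hat u_0+\rho\hat\varphi$, where
$$
\rho=(p-s_0\chi_+^\mu\chi_-^{\mu^*})\chi_+^{-\mu-1}+s_0\chi_-^{\mu^*}(\chi_+^{-1}+\chi_-^{-1})=O\big(\sigma\langle\xi\rangle^{\mu^*-2}\big), \tag{3.6}
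$$
by (3.5) and the identity $\chi_+^{-1}+\chi_-^{-1}=2\sigma\langle\xi\rangle^{-2}$. The term $Pu_0$ lies in $H^{\mu+\frac12+\varepsilon-2a}=H^{\frac12-\mu^*+\varepsilon}$. So does $\mathcal F^{-1}(\rho\hat\varphi)$, because $\varphi\in H^\varepsilon$ and
$$
\int\langle\xi\rangle^{1-2\mu^*+2\varepsilon}|\rho|^2\,d\xi_n\le C\sigma^2\int\langle\xi\rangle^{2\varepsilon-3}\,d\xi_n=C'\sigma^{2\varepsilon}.\qquad∎
$$

## 4. The integration-by-parts formula

**Theorem 4.1.** *Assume (2.1). For $u\in X^\mu$ and $v\in X^{\mu^*}$,*
$$
\langle r^+Pu,\partial_nv\rangle_++\langle\partial_nu,r^+P^*v\rangle_+=s_0\,(\gamma_0^\mu u,\gamma_0^{\mu^*}v). \tag{4.1}
$$
*The first duality is that of $\overline H^{\frac12-\mu^*+\varepsilon}$ with $\dot H^{\mu^*-\frac12-\varepsilon}$, for small $\varepsilon>0$. The second is the same with $\mu$ in place of $\mu^*$.*

*Proof.* Write $u=K_+^\mu\varphi+u_0$ and $v=K_+^{\mu^*}\psi+v_0$. By Lemma 3.2 for $P$ and $P^*$, the dualities are defined and can be computed from the extensions $F$ and $G$ given by
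$$
\hat F=p\hat u+s_0\chi_-^{\mu^*-1}\hat\varphi,\qquad \hat G=\bar p\hat v+\bar s_0\chi_-^{\mu-1}\hat\psi. \tag{4.2}
$$
Thus the left side of (4.1) is the absolutely convergent integral
$$
(2\pi)^{-n}\int i\xi_n\big(\hat u\,\overline{\hat G}-\hat F\,\overline{\hat v}\big)\,d\xi .
$$
The two terms containing $p$ cancel. Inserting $\hat u=\chi_+^{-\mu-1}\hat\varphi+\hat u_0$ and $\hat v=\chi_+^{-\mu^*-1}\hat\psi+\hat v_0$ in the others, we obtain
$$
\frac{s_0}{(2\pi)^n}\int i\xi_n(\chi_+^{-2}-\chi_-^{-2})\,\hat\varphi\,\overline{\hat\psi}\,d\xi
+s_0\langle\partial_nu_0,K_-^{-\mu}\psi\rangle+s_0\langle K_-^{-\mu^*}\varphi,\partial_nv_0\rangle .
$$
Here $\partial_nu_0\in\dot H^{\mu-\frac12+\varepsilon}$, while $K_-^{-\mu}\psi$ lies in $H^{\frac12-\mu-\varepsilon}$ and vanishes on $\mathbb R^n_+$. So the second term is zero by (2.3), and likewise the third. In the first term,
$$
\int_{\mathbb R} i\xi_n(\chi_+^{-2}-\chi_-^{-2})\,d\xi_n=\int_{\mathbb R}\frac{4\sigma\xi_n^2}{(\sigma^2+\xi_n^2)^2}\,d\xi_n=2\pi ,
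$$
so that term equals $s_0(\varphi,\psi)$. ∎

The main theorem of [G21] is a special case.

**Theorem 4.2.** *Let $L$, $s_0$, $\mu$ and $\mu^*$ be as in (2.2). Let $u\in e^+x_n^\mu C^\infty(\overline{\mathbb R}^n_+)$ and $v\in e^+x_n^{\mu^*}C^\infty(\overline{\mathbb R}^n_+)$ have compact support. Then*
$$
\int_{\mathbb R^n_+}Lu\,\partial_n\bar v\,dx+\int_{\mathbb R^n_+}\partial_nu\,\overline{L^*v}\,dx
=\Gamma(\mu+1)\Gamma(\mu^*+1)\,s_0\int_{\mathbb R^{n-1}}\gamma_0(u/x_n^{\mu})\,\gamma_0(\bar v/x_n^{\mu^*})\,dx'. \tag{4.3}
$$
*The first integral converges absolutely if $\mu^*>0$, and the second if $\mu>0$. Otherwise they stand, as in [G21], for the dualities in Theorem 4.1.*

*Proof.* Lemma 3.1 and Theorem 4.1 give the formula with dualities. It remains to identify these with integrals, and by symmetry it suffices to treat the first.

Let $\mu^*>0$. Then $\partial_nv$ is a compactly supported function of size $O(x_n^{\mu^*-1})$. By (3.2) and (3.6), $|\hat F|\le C_N\sigma^{-N}\langle\xi\rangle^{\mu^*-2}$ for all $N$. Hence $\hat F$ and $\partial_nv$ both belong to $L_1$ if $\mu^*<1$, and both belong to $L_2$ if $1\le\mu^*<\frac32$. In either case Parseval's formula gives $\langle F,\partial_nv\rangle=\int F\,\partial_n\bar v\,dx$ with absolute convergence, and $F=Lu$ on $\mathbb R^n_+$. ∎

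**Remark 4.3.** The proof of Theorem 4.1 allows two further generalizations.

(a) The number $\delta$ may be complex, as in [G22]. One takes $v\in X^{\overline{\mu^*}}$, replaces $\mu$ by $\bar\mu$ in the definition of $G$, and uses real parts in the Sobolev exponents.

(b) It suffices that $p$ be Hölder continuous on the unit sphere, with some exponent $\theta\in\,]0,1]$. Then (3.5) holds with $\sigma^\theta\langle\xi\rangle^{2a-\theta}$ on the right, and Lemma 3.2 holds for $\varepsilon<\theta$. So (4.1) also covers the nonsmooth kernels admitted in [DRSV22].

## 5. Large solutions and the halfways Green's formula

We now let $u$ behave like $x_n^{\mu-1}$, as the large solutions of [A15] and [G15] do. Put
$$
\Lambda(u,v)=\langle r^+Pu,v\rangle_+-\langle u,r^+P^*v\rangle_+ .
$$

**Theorem 5.1.** *Assume (2.1). For $u\in X^{\mu-1}$ and $v\in X^{\mu^*}$, both dualities in $\Lambda(u,v)$ are defined, and*
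$$
\Lambda(u,v)=-s_0\,(\gamma_0^{\mu-1}u,\gamma_0^{\mu^*}v). \tag{5.1}
$$

For smooth functions and $\mu,\mu^*>0$, Lemma 3.1 turns this into [G21, (5.2)], read with dualities. See also [G22, Sect. 7].

*Proof.* Write $u=K_+^{\mu-1}\varphi+u_0$, and keep $v$ and $G$ as in Section 4. Condition (2.1) also holds with $-s_0$ and $\delta-1$. So Lemma 3.2 shows that $r^+Pu$ has the extension
$$
F=Pu-s_0K_-^{-\mu^*-1}\varphi\in H^{-\frac12-\mu^*+\varepsilon}.
$$
The symbol cancels in $\hat F\,\overline{\hat v}-\hat u\,\overline{\hat G}$, and we find
$$
\Lambda(u,v)=-\frac{s_0}{(2\pi)^n}\int(\chi_+^{-1}+\chi_-^{-1})\,\hat\varphi\,\overline{\hat\psi}\,d\xi-s_0\langle K_-^{-\mu^*-1}\varphi,v_0\rangle-s_0\langle u_0,K_-^{-\mu}\psi\rangle .
$$
The last two terms vanish by (2.3) and (2.6), and
$$
\int_{\mathbb R}(\chi_+^{-1}+\chi_-^{-1})\,d\xi_n=\int_{\mathbb R}\frac{2\sigma\,d\xi_n}{\sigma^2+\xi_n^2}=2\pi.\qquad∎ \tag{5.2}
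$$

## 6. Green's formula with both traces

When both functions are large, one more term of the symbol enters. In this section we assume that $p$ is $C^2$ for $\xi\ne0$, and that for some $\mathbf c\in\mathbb C^{n-1}$,
$$
\nabla_{\xi'}p(0,\pm1)=\pm e^{\pm i\pi\delta}\,\mathbf c. \tag{6.1}
$$
This is the first-order part of the $\mu$-transmission condition. It holds, for example, for even symbols with $\delta=0$.

Let $Y^\mu\subset X^{\mu-1}$ consist of the distributions $u=K_+^{\mu-1}\varphi+u'$ with $u'\in X^\mu$ and $\varphi\in H^{1+\varepsilon}(\mathbb R^{n-1})$ for some $\varepsilon>0$. Their Dirichlet and Neumann traces are
$$
\gamma_0^{\mu-1}u=\varphi,\qquad \gamma_1^{\mu-1}u=\gamma_0^\mu u'-\mu\langle D'\rangle\varphi. \tag{6.2}
$$
Suppose $\mu>0$ and $u=e^+x_n^{\mu-1}\eta$ with $\eta\in\mathcal S(\overline{\mathbb R}^n_+)$. Then (2.5) and Lemma 3.1 show that $u\in Y^\mu$, with traces $\Gamma(\mu)\gamma_0\eta$ and $\Gamma(\mu+1)\gamma_0\partial_n\eta$.

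**Theorem 6.1.** *Assume (2.1) and (6.1). For $u\in Y^\mu$ and $v\in Y^{\mu^*}$, both dualities in $\Lambda(u,v)$ are defined, and*
$$
\Lambda(u,v)=s_0(\gamma_1^{\mu-1}u,\gamma_0^{\mu^*-1}v)-s_0(\gamma_0^{\mu-1}u,\gamma_1^{\mu^*-1}v)+(\mathbf c\cdot\nabla'\gamma_0^{\mu-1}u,\gamma_0^{\mu^*-1}v). \tag{6.3}
$$

*Proof.* Put $q=p\,\chi_+^{-\mu}\chi_-^{-\mu^*}$ and $b(\xi')=i\mathbf c\cdot\xi'-s_0(\mu-\mu^*)\sigma$. For $|\xi_n|>\sigma$, Taylor expansion in $h$, as in the proof of (3.5), gives $q=s_0+b/(i\xi_n)+O(\sigma^2\xi_n^{-2})$. Hence on all of $\mathbb R^n$,
$$
q-s_0+b\chi_-^{-1}\quad\text{and}\quad q-s_0-b\chi_+^{-1}\quad\text{are }O(\sigma^2\langle\xi\rangle^{-2}). \tag{6.4}
$$

Write $u=U+u'$ and $v=V+v'$, with $U=K_+^{\mu-1}\varphi$ and $V=K_+^{\mu^*-1}\psi$. Define $F$ and $G$ by
$$
\hat F=(q-s_0+b\chi_-^{-1})\chi_-^{\mu^*}\hat\varphi,\qquad \hat G=(\bar q-\bar s_0-\bar b\chi_-^{-1})\chi_-^{\mu}\hat\psi .
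$$
By (2.6), they agree on $\mathbb R^n_+$ with $PU$ and $P^*V$. By (6.4) and the last estimate in the proof of Lemma 3.2, they belong to $H^{\frac12-\mu^*+\varepsilon}$ and $H^{\frac12-\mu+\varepsilon}$. Moreover,
$$
\hat F\,\overline{\hat V}-\hat U\,\overline{\hat G}=b\,(\chi_+^{-1}+\chi_-^{-1})\,\hat\varphi\,\overline{\hat\psi},
$$
so $\Lambda(U,V)=(b(D')\varphi,\psi)$ by (5.2). Theorem 5.1, applied to $P$ and to $P^*$, gives
$$
\Lambda(u,v')=-s_0(\varphi,\gamma_0^{\mu^*}v'),\qquad \Lambda(u',V)=s_0(\gamma_0^\mu u',\psi).
$$
Add the three identities and insert (6.2). The terms with $\langle D'\rangle$ cancel, and (6.3) remains. ∎

By (6.4), $b$ is the jump at $x_n=0$ of $\mathcal F^{-1}_{\xi_n\to x_n}(q-s_0)$. So $b(D')$ is the operator $B$ of [G21, Th. 6.2], and (6.3) is the formula stated there. Its coefficient $s_0(\mu-\mu^*)\langle D'\rangle+B$ is thus the differential operator $\mathbf c\cdot\nabla'$. For powers of second-order operators, $B$ was computed by such an expansion in [G20].

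**Remark 6.2.** Condition (6.1) is absent from [G21, Th. 6.2], but it cannot be omitted. Take $n\ge2$ and $L=(-\Delta)^{1/2}+\partial_1$, so that $\mu=\mu^*=\frac12$. Let $u=e^+x_n^{-1/2}\eta$ and $v=\partial_1u$, where $\eta\in C_0^\infty(\mathbb R^n)$ and $\gamma_0\partial_1\eta\ne0$.

The preceding proof, applied to the symbol $|\xi|$, shows that $r^+(-\Delta)^{1/2}u\in\overline H^\varepsilon$. This function therefore lies in $L_r$ for some $r>2$, and its product with $\bar v$ is integrable. But $\partial_1u\,\bar v=x_n^{-1}|\partial_1\eta|^2$ is not integrable. Hence $\int_{\mathbb R^n_+} Lu\,\bar v\,dx$ diverges.

## 7. Results in transmission spaces

In [G21, Sect. 7] the formulas are also stated for the spaces
$$
H^{\mu(s)}=\Xi_+^{-\mu}e^+\overline H^{s-\mu},\qquad \Xi_+^tu=\mathcal F^{-1}(\chi_+^t\hat u).
$$
To include these, we use three standard facts.

- The operator $\Xi_+^t$ maps $\dot H^s$ onto $\dot H^{s-t}$ [G15, Sect. 1].
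- For $t>\frac12$, the trace $\gamma_0\colon\overline H^t\to H^{t-\frac12}(\mathbb R^{n-1})$ is continuous. The Poisson operator $r^+K_+^0$ of $1-\Delta$ is a continuous right inverse.
- If $\frac12<t<\frac32$, $w\in\overline H^t$ and $\gamma_0w=0$, then $e^+w\in\dot H^t$ [LM72, Ch. 1, Sect. 11].

**Lemma 7.1.** *For $s>\mu+\frac12$, we have $H^{\mu(s)}\subset X^\mu$ and $H^{(\mu-1)(s)}\subset Y^\mu$.*

*Proof.* We may take $s=\mu+\frac12+\varepsilon$ with $0<\varepsilon<1$. Let $u=\Xi_+^{-\mu}e^+w$ with $w\in\overline H^{\frac12+\varepsilon}$. Put $\varphi=\gamma_0w\in H^\varepsilon(\mathbb R^{n-1})$ and $w_0=w-r^+K_+^0\varphi$. Then $e^+w_0\in\dot H^{\frac12+\varepsilon}$, and $u=K_+^\mu\varphi+\Xi_+^{-\mu}e^+w_0$ has the form (3.1).

Next let $u=\Xi_+^{1-\mu}e^+w$ with $w\in\overline H^{\frac32+\varepsilon}$, and define $\varphi\in H^{1+\varepsilon}(\mathbb R^{n-1})$ and $w_0$ in the same way. Since $\gamma_0w_0=0$,
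$$
u-K_+^{\mu-1}\varphi=\Xi_+^{-\mu}e^+(\langle D'\rangle+\partial_n)w_0\in H^{\mu(s)}\subset X^\mu.\qquad∎
$$

The traces obtained in this proof depend continuously on $u$. By the uniqueness in (3.1), they equal the classical weighted traces on smooth functions. They are therefore the continuous extensions used in [G15] and [G21].

**Corollary 7.2.** *Assume (2.1), and let $s>\mu+\frac12$ and $s'>\mu^*+\frac12$.*

1. *Formula (4.1) holds for $u\in H^{\mu(s)}$ and $v\in H^{\mu^*(s')}$.*
2. *Formula (5.1) holds for $u\in H^{(\mu-1)(s-1)}$ and $v\in H^{\mu^*(s')}$.*
3. *Under the hypotheses of Section 6, formula (6.3) holds for $u\in H^{(\mu-1)(s)}$ and $v\in H^{(\mu^*-1)(s')}$.*

*Proof.* Combine Lemma 7.1 with Theorems 4.1, 5.1 and 6.1. ∎
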